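\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sS}{\mathsf{S}}
\newcommand{\rb}[1]{\langle #1\rangle}

\title{Flagged Hamel--Goulden formulas for arbitrary ribbon decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Hamel--Goulden formulas for flagged supersymmetric Schur functions from outer ribbon decompositions to all ribbon decompositions. For straight shapes, each entry of the determinant is still a single ribbon function or zero, up to sign. For a skew shape it is a signed sum of at most $2v+1$ ribbon functions, where $v$ counts certain local minima of the diagonal lengths. This bound is optimal for every $v$, and single ribbons suffice for all decompositions of a shape exactly when $v=0$.
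\end{abstract}

\maketitle

\section{Introduction}
The theorem of Hamel and Goulden \cite{hg} turns a decomposition of a skew shape into $k$ ribbons into a $k\times k$ determinant for its Schur function, with the $k$ ribbons on the diagonal. The decomposition must be \emph{outer}, which means that all ribbons begin and end on the perimeter. Adilzhan and Yeliussizov \cite[Thm.~5.8]{ay25} proved such formulas for flagged supersymmetric Schur functions, and hence for dual refined canonical stable Grothendieck polynomials.

In this paper we remove the hypothesis that the decomposition is outer. It is a strong restriction: an $n\times n$ square has $4^{n-1}$ outer decompositions, while the number of all its ribbon decompositions is exponential in $n^2$.

Hamel and Goulden already observed that their determinant can fail for other decompositions (see also the account in \cite{grime}). The later extensions known to us keep an outer condition. Bachmann and Charlton \cite{bc} and Foley and King \cite{fk} allow weights that depend on the diagonal. Jin \cite{jin} and Kim and Yoo \cite{ky} thicken the strips. Adilzhan and Yeliussizov \cite{ay26} treat stable Grothendieck polynomials through outer decompositions of skew signatures.

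The natural hope is that every decomposition gives a determinant of single ribbons. We show that this is true for straight shapes and false in general, and we find the correct replacement. The answer is governed by a number $v(D)$, which counts valleys in the sequence of diagonal lengths of a connected shape $D$ and vanishes for straight shapes.
\begin{enumerate}
\item Every decomposition of $D$ into $k$ ribbons gives an explicit $k\times k$ determinant with these ribbons on the diagonal. Each entry is a signed sum of at most $2v(D)+1$ ribbon functions, and the flags need not satisfy any inequalities (Theorem~\ref{thm:main}). For outer decompositions this is the formula of \cite{ay25}.
\item The bound $2v+1$ is optimal for every $v$ (Theorem~\ref{thm:sharp}). Single ribbons suffice for all decompositions of $D$ if and only if $v(D)=0$ (Corollary~\ref{cor:shapes}).
\item A decomposition with the least possible number of ribbons has a determinant of single ribbons if and only if no two of its ribbons form a \emph{pinch} (Theorem~\ref{thm:pinch}).
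\end{enumerate}
The negative statements concern identities that hold for all diagonal flags, in the sense of Definition~\ref{def:matrix}.

We describe decompositions through Stanley's snakes \cite{stanley}. We transform determinants by the product rule for ribbons, as did Lascoux and Pragacz \cite{lp} and Chen, Yan and Yang \cite{cyy}. The twist transformation of \cite{cyy} changes the direction of all ribbons on one diagonal at once. The point here is that a ribbon which starts or ends on that diagonal lets us change the others one at a time. The lower bounds come from a rank argument applied to the three lowest-degree parts of the determinant.

\subsection{Structure of the paper}
\begin{itemize}
\item In \S\ref{sec:prelim} we fix notation and recall the formula for outer decompositions.
\item In \S\ref{sec:flag} we express flags as weights on diagonals.
\item In \S\ref{sec:ribbon} we define the matrix of a decomposition and state the main results.
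\item In \S\ref{sec:proofs} we prove them.
\item In \S\ref{sec:special} and \S\ref{sec:g} we give special cases, among them new Giambelli-type formulas.
\item In \S\ref{sec:concl} we list what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Shapes and gaps}
Throughout, $D=\lambda/\mu$ is a connected skew shape in English notation. (For a disconnected shape, take the block diagonal matrix formed from its components.) The cell $(i,j)$ has content $j-i$. A common shift of all contents, as in the r-shapes of \cite{ay25}, changes nothing below. Let $d_c$ be the number of cells of content $c$, so that $d_c\ge1$ exactly for $c$ in an interval $[c_{\min},c_{\max}]$. Each diagonal is read from top left to bottom right. We write $[\mathcal P]$ for $1$ or $0$ according as a statement $\mathcal P$ is true or false.

For $c_{\min}\le g\le c_{\max}+1$, the \emph{gap} $g$ lies between the diagonals $g-1$ and $g$. All gaps but the first and the last are \emph{inner}. The cells of contents $g-1$ and $g$, read from top left to bottom right, form a path called the \emph{snake} of $g$. Its edges are alternately horizontal and vertical. The gap is \emph{rising}, \emph{level} or \emph{falling} according as $d_g-d_{g-1}$ is $1$, $0$ or $-1$.

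\begin{definition}[Valleys]
A \emph{valley} is an interval of contents $[f,u-1]$ such that the gap $f$ is falling, the gap $u$ is rising, and all gaps between them are level. A \emph{thick interval} is a maximal interval of contents on which $d_c\ge2$. Let $v(D)$ be the largest number of valleys contained in one thick interval, or $0$ if there is no thick interval.
\end{definition}

For a straight shape the sequence $(d_c)$ is unimodal, so $v(D)=0$.

\subsection{Ribbon decompositions}
A \emph{ribbon} is a connected skew shape with no $2\times2$ square. Its \emph{head} and \emph{tail} are its cells of least and greatest content, and its \emph{links} are its pairs of adjacent cells. We identify two ribbons if they have the same contents and the same sequence of link directions.

A \emph{ribbon decomposition} $\Theta=(\theta_1,\dots,\theta_k)$ is any partition of $D$ into ribbons. Let $\delta_i$ and $\gamma_i$ be the head and the tail of $\theta_i$, and put
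\[
p_i=c(\delta_i),\qquad q_i=c(\gamma_i)+1 .
\]
We say that $\theta_i$ \emph{starts} at the gap $p_i$, \emph{ends} at the gap $q_i$, and \emph{crosses} each gap $p_i<g<q_i$. Two ribbons \emph{differ at} $g$ if they cross it in different directions.

The links of $\Theta$ at $g$ form a matching of the snake, and every choice of one matching in each snake arises from exactly one decomposition \cite[\S4]{stanley}. The unmatched cells of the snake are the heads and tails of the ribbons that start or end at $g$. Consecutive unmatched cells are separated by an even number of cells, so heads and tails alternate along the snake. The number of heads exceeds the number of tails by $d_g-d_{g-1}$.

Call $g$ \emph{open} if its snake has an unmatched cell, and \emph{closed} otherwise. A closed gap is level, and its links all have the direction of the first edge of the snake. The decomposition is \emph{minimal} if $k$ is as small as possible. Equivalently, all level gaps are closed and each other snake has exactly one unmatched cell.

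A \emph{strip} $\phi$ is a choice of a direction $\phi_g$ at each inner gap. Linking all edges of direction $\phi_g$ in each snake gives the \emph{outer decomposition with cutting strip} $\phi$. Every outer decomposition arises in this way \cite{cyy}.

\subsection{Weighted tableaux}
Let $w_c(t)$, for $c,t\in\mathbb Z$, be elements of a commutative ring, finitely many of them nonzero for each $c$. For a shape $\rho$ with given contents, put
\[
\sS_\rho=\sum_T\ \prod_{\zeta\in\rho}w_{c(\zeta)}(T(\zeta)),
\]
where $T$ runs over semistandard tableaux of shape $\rho$ with integer entries.

Fix a strip $\phi$. For gaps $p<q$ and a set $V$ of gaps, let $\phi^V[p,q)$ be the ribbon with contents $p,\dots,q-1$ that is opposite to $\phi$ exactly at the gaps in $V\cap(p,q)$. Put
\[
X^V_{p,q}=(-1)^{|V\cap(p,q)|}\,\sS_{\phi^V[p,q)},\qquad X_{p,q}=X^{\varnothing}_{p,q}.
\]
In a pair of fillings of two consecutive ribbons, the entry in the tail of the first is either at most the entry in the head of the second, or greater than it. This gives the product rule
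\begin{equation}\label{eq:product}
X^{V\cup\{g\}}_{p,q}=X^V_{p,q}-X^V_{p,g}X^V_{g,q}\qquad(p<g<q,\ g\notin V),
\end{equation}
and by induction
\begin{equation}\label{eq:chain}
X^V_{p,q}=\sum_{S=\{s_1<\dots<s_r\}\subseteq V\cap(p,q)}(-1)^{r}X_{p,s_1}X_{s_1,s_2}\cdots X_{s_r,q}.
\end{equation}

We use the following weighted form of the Hamel--Goulden theorem.

\begin{theorem}[{\cite{bc}, \cite[Thm.~4.1]{fk}}]\label{thm:outer}
For the outer decomposition with cutting strip $\phi$ we have $\sS_D=\det[X_{p_i,q_j}]$, where $X_{p,p}=1$ and $X_{p,q}=0$ for $p>q$.
\end{theorem}

\section{Flagged supersymmetric Schur functions}\label{sec:flag}

\begin{definition}[Diagonal flags]
\emph{Diagonal flags} are arbitrary integers $\bar a_c,\bar b_c$ for $c\in[c_{\min},c_{\max}]$. Their weights are
\[
w_c(t)=[\bar a_c\le t\le\bar b_c]\,(y_t-z_{t+c}),
\]
where the $y_t$ and $z_t$ are indeterminates.
\end{definition}

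Let $\mathbf a,\mathbf b$ be integer vectors indexed by the columns of $D$. As in \cite[\S6.2]{ay25}, put $\bar a_c=a_j+i-\mu'_j-1$ if $(i,j)$ is the first cell of diagonal $c$, and $\bar b_c=b_j+i-\lambda'_j$ if $(i,j)$ is its last cell. The vectors are \emph{column flags} if
\[
a_j-a_{j+1}\le\mu'_j-\mu'_{j+1}+1,\qquad b_j-b_{j+1}\le\lambda'_j-\lambda'_{j+1}+1
\]
for adjacent columns. In that case the flagged supersymmetric Schur function $\sS^{\mathbf a,\mathbf b}_D(\mathbf y/\mathbf z)$ is the sum of $\prod_\zeta(y_{T(\zeta)}-z_{T(\zeta)+c(\zeta)})$ over semistandard $T$ with $a_j\le T(i,j)\le b_j$ \cite[Thm.~4.5]{ay25}. We take this sum as the definition for arbitrary $\mathbf a,\mathbf b$.

Let $\rho$ be any ribbon with contents in $[c_{\min},c_{\max}]$. Its \emph{induced flags} $\mathbf a^\rho,\mathbf b^\rho$ give the bounds $\bar a_c,\bar b_{c'}$ to a column with top content $c$ and bottom content $c'$. For subribbons of a cutting strip these are the induced ribbon flags of \cite{ay25}. The next statement puts these functions in the setting of \S\ref{sec:prelim}. Diagonal weights were used for a similar purpose by Morales and Zhu \cite[\S6]{mz}.

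\begin{proposition}\label{prop:flags}
For arbitrary $\mathbf a,\mathbf b$, the weights above give $\sS_D=\sS_D^{\mathbf a,\mathbf b}(\mathbf y/\mathbf z)$. If $\mathbf a,\mathbf b$ are column flags, then $\mathbf a^\rho,\mathbf b^\rho$ are column flags for $\rho$, and $\sS_\rho=\sS_\rho^{\mathbf a^\rho,\mathbf b^\rho}(\mathbf y/\mathbf z)$.
\end{proposition}

\begin{proof}
Suppose that $T$ obeys the column bounds. Since columns increase strictly, the first entry of diagonal $c$ is at least $\bar a_c$ and the last is at most $\bar b_c$. Entries increase along diagonals, so $T$ obeys the diagonal bounds. Conversely, the top cell of column $j$ is first on its diagonal, where $\bar a_c=a_j$, and its bottom cell is last on its diagonal, where $\bar b_c=b_j$. This proves the first claim.

If $(i,j)$ is first on diagonal $c$, then the first cell of diagonal $c-1$ is $(i+1,j)$ or $(i,j-1)$. For column flags, both cases give $\bar a_{c-1}\le\bar a_c+1$. In the same way $\bar b_{c-1}\le\bar b_c+1$. Summing these inequalities gives the flag conditions for $\rho$. They also show that the bounds at the two ends of a column of $\rho$ imply the diagonal bounds on all its cells.
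\end{proof}

\section{Ribbon decomposition formulas}\label{sec:ribbon}

\subsection{Frames}
Fix a ribbon decomposition $\Theta$ of $D$. It need not have a cutting strip, so we compare it with a reference strip.

\begin{definition}[Adapted strips]
A strip $\phi$ is \emph{adapted} to $\Theta$ if its outer decomposition has the same closed gaps as $\Theta$. Let $F_i$ be the set of gaps that $\theta_i$ crosses in the direction opposite to $\phi$.
\end{definition}

Thus at a level gap, $\phi_g$ is the direction of the first edge of the snake if $g$ is closed, and the other direction if $g$ is open. At the remaining inner gaps $\phi_g$ is arbitrary. All gaps in $F_i$ are open.

Let $\delta$ be a head and $\gamma$ a tail at the same gap $g$. Call the pair \emph{vertical} if $\delta$ precedes $\gamma$ on the snake, and \emph{horizontal} otherwise. For adjacent cells this is the direction of the edge joining them. Put $E(\delta,\gamma)=1$ if the direction of the pair is opposite to $\phi_g$, and $E(\delta,\gamma)=0$ otherwise.

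\begin{definition}[Frames]
A \emph{frame} for $\Theta$ is an adapted strip together with the following choices.
\begin{enumerate}
\item A \emph{type} $\tau_g\in\{0,1\}$ for each gap, equal to $1$ at rising gaps and to $0$ at falling gaps. We put $A_i=\{g\in F_i:\tau_g=1\}$ and $C_i=\{g\in F_i:\tau_g=0\}$.
\item A marked head $\delta(g)$ at each open gap of type $1$, and a marked tail $\gamma(g)$ at each open gap of type $0$. These exist by the count of heads and tails in \S\ref{sec:prelim}.
\item For each $j$, a set $B_j$ of open gaps of type $0$ with $B_j\cap[p_j,\infty)=C_j$.
\end{enumerate}
For an inner gap $g$, let $g^+$ be the least content $c\ge g$ with $d_c=1$, and let $\theta_{\iota(g)}$ be the ribbon containing the cell of content $g^+$. A frame is \emph{standard} if every level gap has the type of the preceding gap and
\begin{equation}\label{eq:standard}
B_j=C_j\cup\{g:\ g^+<q_j,\ g\in C_{\iota(g)}\}.
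\end{equation}
\end{definition}

The sets \eqref{eq:standard} satisfy (3), because $p_j\le g\le g^+<q_j$ forces $\iota(g)=j$. So every adapted strip extends to a standard frame. The choice $B_j=C_j$ also always satisfies (3).

\subsection{The general formula}
In place of the single ribbon $\theta_i\#\theta_j$ of \cite{hg}, we use ribbons that switch from the data of $\theta_i$ to the data of $\theta_j$ at a chosen content.

\begin{definition}[The matrix of a frame]
Let $p_i<q_j$. For $p_i\le c<q_j$ put
\[
V=\{g\in F_i:g\le c\}\cup\{g\in B_j:g>c\},\qquad
\theta_i\#_c\theta_j=\phi^V[p_i,q_j),\qquad \omega^{ij}_c=X^V_{p_i,q_j},
\]
so that $\omega_c^{ij}=\pm\sS_{\theta_i\#_c\theta_j}$. Let $\varepsilon_{ij}=E(\delta_i,\gamma(p_i))$ if $p_i\in B_j$, and let $\varepsilon'_{ij}=E(\delta(q_j),\gamma_j)$ if $q_j\in A_i$. In all other cases these numbers are $0$. Define
\[
\tau^{ij}_{p_i}=1-\varepsilon_{ij},\qquad \tau^{ij}_g=\tau_g\quad(p_i<g<q_j),\qquad \tau^{ij}_{q_j}=\varepsilon'_{ij},
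\]
and
\begin{equation}\label{eq:entry}
M_{ij}=\sum_{c=p_i}^{q_j-1}\bigl(\tau^{ij}_c-\tau^{ij}_{c+1}\bigr)\,\omega^{ij}_c .
\end{equation}
Finally, put $M_{ij}=E(\delta_i,\gamma_j)$ if $p_i=q_j$, and $M_{ij}=0$ if $p_i>q_j$.
\end{definition}

Apart from the two ends, \eqref{eq:entry} has a term for each peak of the sequence of diagonal lengths, and a term with the opposite coefficient for each valley.

\begin{theorem}[Hamel--Goulden formulas for arbitrary decompositions]\label{thm:main}
Let $\Theta=(\theta_1,\dots,\theta_k)$ be any ribbon decomposition of a connected skew shape $D$. For every frame and all weights,
\begin{equation}\label{eq:main}
\sS_D=\det\bigl[(-1)^{|F_i|}M_{ij}\bigr]_{1\le i,j\le k},
\end{equation}
and the diagonal entries of this matrix are $\sS_{\theta_1},\dots,\sS_{\theta_k}$. For a standard frame, each entry with $p_i<q_j$ is a signed sum of at most $2v(D)+1$ of the functions $\sS_{\theta_i\#_c\theta_j}$.
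\end{theorem}

By Proposition~\ref{prop:flags}, this is a formula for $\sS^{\mathbf a,\mathbf b}_D(\mathbf y/\mathbf z)$ with arbitrary $\mathbf a,\mathbf b$. For column flags its entries are built from the functions $\sS_\rho^{\mathbf a^\rho,\mathbf b^\rho}(\mathbf y/\mathbf z)$.

\begin{remark}
If $\Theta$ is outer, its cutting strip is adapted. In a standard frame with this strip, all $F_i$ and $B_j$ are empty, so \eqref{eq:entry} telescopes to $X_{p_i,q_j}$. The entries with $p_i=q_j$ equal $1$, as checked in Lemma~\ref{lem:base}. Hence \eqref{eq:main} contains \cite[Thm.~5.8]{ay25}.
\end{remark}

\subsection{Optimality}
We now compare \eqref{eq:main} with all other formulas of the same kind.

\begin{definition}\label{def:matrix}
A \emph{ribbon matrix} for $\Theta$ is a $k\times k$ matrix with the following properties.
\begin{enumerate}
\item For $p_i<q_j$, the $(i,j)$ entry is a rational linear combination of functions $\sS_\rho$, where the $\rho$ are ribbons with contents $p_i,\dots,q_j-1$. The entry is a rational constant for $p_i=q_j$, and zero for $p_i>q_j$. The ribbons and coefficients do not depend on the flags.
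\item The diagonal entries are $\sS_{\theta_1},\dots,\sS_{\theta_k}$.
\item The determinant equals $\sS_D$ for all diagonal flags.
\end{enumerate}
Let $L(\Theta)$ be the least $L$ such that some ribbon matrix for $\Theta$ has at most $L$ ribbons in each entry.
\end{definition}

Theorem~\ref{thm:main} gives $L(\Theta)\le2v(D)+1$.

\begin{theorem}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Every connected shape $D$ has a minimal decomposition with $L(\Theta)\ge2\lceil v(D)/2\rceil+1$.
\item For every $v\ge0$, some connected shape with $v(D)=v$ has a minimal decomposition with $L(\Theta)=2v+1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:shapes}
All ribbon decompositions of a connected shape $D$ satisfy $L(\Theta)=1$ if and only if $v(D)=0$.
\end{corollary}

Two ribbons of a minimal decomposition form a \emph{pinch} if they differ at a falling gap and also at a later rising gap. Geometrically, they move together where a ribbon between them ends, and later move apart where another one starts.

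\begin{theorem}[Minimal decompositions]\label{thm:pinch}
A minimal decomposition satisfies $L(\Theta)=1$ if and only if it has no pinch. If it has a pinch, then $L(\Theta)\ge3$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Summary of proofs}
In \S\ref{ss:base} we pass from Theorem~\ref{thm:outer} to a determinant indexed by the heads and tails of $\Theta$, whose entries all follow $\phi$. In \S\ref{ss:ops} we bring it to the form \eqref{eq:main} by row and column operations and count the terms. In \S\ref{ss:constraints} we derive constraints on an arbitrary ribbon matrix of a minimal decomposition. In \S\ref{ss:lower} we use them to prove Theorems~\ref{thm:sharp} and~\ref{thm:pinch}.

\subsection{The base determinant}\label{ss:base}
Fix a strip $\phi$ adapted to $\Theta$. For any decomposition $\Psi$ of $D$, define a matrix $N(\Psi)$ in terms of its heads and tails by
\[
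N(\Psi)_{ij}=\begin{cases}X_{p_i,q_j}&\text{if }p_i<q_j,\\ E(\delta_i,\gamma_j)&\text{if }p_i=q_j,\\ 0&\text{if }p_i>q_j.\end{cases}
\]
An entry depends only on the cells $\delta_i$ and $\gamma_j$, so we also label rows by heads and columns by tails.

\begin{lemma}\label{lem:base}
We have $\sS_D=(-1)^{|F_1|+\dots+|F_k|}\det N(\Theta)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the outer decomposition with cutting strip $\phi$. It has both a head and a tail at a gap only if the gap is level and open. These are then the first and last cells of the snake. This pair has the direction of the first edge of the snake, which is opposite to $\phi_g$, so $E=1$. By Theorem~\ref{thm:outer}, $\det N(\Phi)=\sS_D$.

We claim that if $\Psi'$ is obtained from $\Psi$ by deleting a link $\{\gamma,\delta\}$ at a gap $g$ that is open in $\Psi$, then
\begin{equation}\label{eq:cut}
\det N(\Psi')=(1-2E(\delta,\gamma))\det N(\Psi).
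\end{equation}
Here $\gamma$ is the new tail and $\delta$ the new head. Let $\widehat N$ be $N(\Psi)$ bordered by the row $\delta$ and the column $\gamma$. In $\Psi'$, the head of the ribbon that was cut is paired with $\gamma$, and its tail is paired with $\delta$. So $\det N(\Psi')=-\det\widehat N$.

List the cells of the snake that are unmatched in $\Psi'$. The cells $\gamma,\delta$ are consecutive in this list. Since $g$ is open in $\Psi$, the list has a third cell $\zeta$ next to one of them.

Suppose that $\zeta$ is a head. By alternation, $\gamma$ is the only unmatched cell between $\zeta$ and $\delta$. Hence the rows $\zeta$ and $\delta$ of $\widehat N$ agree outside column $\gamma$, and $E(\zeta,\gamma)=1-E(\delta,\gamma)$. Subtracting row $\zeta$ from row $\delta$ gives $\det\widehat N=(2E(\delta,\gamma)-1)\det N(\Psi)$. If $\zeta$ is a tail, subtract column $\zeta$ from column $\gamma$ instead. This proves \eqref{eq:cut}.

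The decompositions $\Theta$ and $\Phi$ have the same closed gaps and the same links there. Deleting all links at open gaps, one at a time, therefore takes both to the same decomposition. By \eqref{eq:cut}, the determinant changes sign exactly when the deleted link is opposite to $\phi$. This happens $\sum_i|F_i|$ times for $\Theta$, and never for $\Phi$.
\end{proof}

\subsection{Row and column operations}\label{ss:ops}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The identity.} Let $N=N(\Theta)$, and define
\[
N'_{ij}=N_{ij}-\sum_{g\in B_j}N_{i,\gamma(g)}\,X^{B_j}_{g,q_j},\qquad
N''_{ij}=N'_{ij}-\sum_{g\in A_i}X^{F_i}_{p_i,g}\,N'_{\delta(g),j}.
\]
The first step adds to each column multiples of columns that end at earlier gaps. The second adds to each row multiples of rows that start at later gaps. Both steps are unitriangular, so $\det N''=\det N$. By Lemma~\ref{lem:base}, it suffices to show that $N''=M$.

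For $p_i\ge q_j$ all the subtracted terms vanish, and $N''_{ij}=N'_{ij}=N_{ij}=M_{ij}$. Let $p_i<q_j$. Grouping \eqref{eq:chain} by the least element of $S$ gives
\[
X^V_{p,q}=X_{p,q}-\sum_{g\in V\cap(p,q)}X_{p,g}X^V_{g,q}.
\]
Hence $N'_{ij}=(1-\varepsilon_{ij})X^{B_j}_{p_i,q_j}$, where $\varepsilon_{ij}$ comes from the term $g=p_i$. A gap $g\in A_i$ has type $1$ and so is not in $B_j$. Thus $N'_{\delta(g),j}=X^{B_j}_{g,q_j}$ when $g<q_j$, and we obtain
\[
N''_{ij}=(1-\varepsilon_{ij})X^{B_j}_{p_i,q_j}-\sum_{g\in A_i,\ g<q_j}X^{F_i}_{p_i,g}X^{B_j}_{g,q_j}-\varepsilon'_{ij}X^{F_i}_{p_i,q_j}.
\]
Write $\omega_c=\omega^{ij}_c$. Then $\omega_{p_i}=X^{B_j}_{p_i,q_j}$ and $\omega_{q_j-1}=X^{F_i}_{p_i,q_j}$. By \eqref{eq:product},
\[
\omega_g-\omega_{g-1}=\bigl([g\in B_j]-[g\in F_i]\bigr)X^{F_i}_{p_i,g}X^{B_j}_{g,q_j}\qquad(p_i<g<q_j).
\]
Therefore
\begin{equation}\label{eq:abel}
N''_{ij}=\tau^{ij}_{p_i}\,\omega_{p_i}+\sum_{p_i<g<q_j}\tau^{ij}_g(\omega_g-\omega_{g-1})-\tau^{ij}_{q_j}\,\omega_{q_j-1}.
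\end{equation}
Summation by parts turns this into \eqref{eq:entry}, which proves \eqref{eq:main}.

\emph{The diagonal.} Call a gap $g\in(p_i,q_j)$ \emph{neutral} for the entry $(i,j)$ if it lies in both or in neither of $F_i$ and $B_j$. Then $\omega_g=\omega_{g-1}$, so by \eqref{eq:abel} we may change $\tau^{ij}_g$ in \eqref{eq:entry} without changing the sum.

For $i=j$ we have $\varepsilon_{ii}=\varepsilon'_{ii}=0$, and all gaps of type $0$ in $(p_i,q_i)$ are neutral. Resetting their values to $1$ gives $M_{ii}=\omega_{q_i-1}=(-1)^{|F_i|}\sS_{\theta_i}$.

\emph{The number of terms.} Let the frame be standard, let $p_i<q_j$, and let $J$ be the interval of contents $[p_i,\min(q_i,q_j)-1]$. We first show that
\begin{equation}\label{eq:thin}
B_j\cap[p_i,c]=C_i\cap[p_i,c]\qquad\text{if }c\in J\text{ and }d_c=1.
\end{equation}
For an inner gap $g\in[p_i,c]$ we have $p_i\le g^+\le c$, so $\iota(g)=i$ and $g^+<q_j$. Thus $g\in C_i$ implies $g\in B_j$. Conversely, if $g\in B_j$ then $g\in C_i$ or $g\in C_j$. In the latter case $p_j<g^+<q_j$, so $j=\iota(g)=i$. This proves \eqref{eq:thin}.

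Now modify the sequence $(\tau^{ij}_g)_{p_i\le g\le q_j}$ in two ways.
\begin{itemize}
\item If $J$ has a content with $d_c=1$, let $c^-$ be the last one. By \eqref{eq:thin}, all gaps of type $0$ in $(p_i,c^-]$ are neutral, and $p_i\notin B_j$. So we may take the value $1$ at all positions $g\le c^-$.
\item If $q_i\le q_j$, then all gaps of type $1$ in $[q_i,q_j)$ are neutral, and $q_j\notin A_i$. So we may take the value $0$ at all positions $g\ge q_i$.
\end{itemize}
Let $I$ be the part of $J$ after $c^-$, or $I=J$ if there is no $c^-$. If nonempty, $I$ lies in one thick interval.

Suppose that the modified sequence has the values $0,1$ at positions $c,c+1$. Then $c\in I$, and neither value was reset. Moreover $\tau_c=0$ and $\tau_{c+1}=1$. This holds at the end positions too, since $\varepsilon_{ij}=1$ requires $p_i\in B_j$ and $\varepsilon'_{ij}=1$ requires $q_j\in A_i$. Level gaps inherit their types, so $c$ is the last content of a valley. This valley lies in the thick interval containing $I$.

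Hence the sequence has at most $v(D)$ ascents, and so at most $2v(D)+1$ changes of value. Each change contributes one term to \eqref{eq:entry}.
\end{proof}

\subsection{Constraints on ribbon matrices}\label{ss:constraints}
In this subsection $\Theta$ is minimal, $\phi$ is adapted, and $R$ is any ribbon matrix for $\Theta$. The $p_i$ are the rising gaps and the $q_j$ are the falling gaps, each occurring once. The letter $u$ always denotes a rising gap and $f$ a falling gap. Put $N=N(\Theta)$, and let $K_{ij}$ be its cofactors.

\begin{lemma}\label{lem:indep}
For suitable diagonal flags and $\mathbf z=0$, the functions $X_{p,q}$ with $p<q$ are algebraically independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
Let $n$ be the number of diagonals. Take $\bar b_c=0$ and $\bar a_c=1-n(c-c_{\min}+1)$. The row with contents $p,\dots,q-1$ then has the function $h_{q-p}(y_{\bar a_p},\dots,y_0)$.

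Increasing $p$ by one adds $n$ new variables. Over the field generated by the old variables, the functions $h_1,\dots,h_n$ of the larger alphabet generate the same algebra as $h_1,\dots,h_n$ of the new variables. So they are algebraically independent over that field. By induction on $p$, the functions of all rows are algebraically independent.

By \eqref{eq:chain} for the horizontal strip, $X_{p,q}$ is, up to sign, the function of the corresponding row plus a polynomial in shorter rows. The lemma follows.
\end{proof}

By \eqref{eq:chain} and Lemmas~\ref{lem:base} and~\ref{lem:indep}, we may treat the $X_{p,q}$ as indeterminates, and $\det R=\pm\det N$ is an identity between polynomials in them.

\begin{lemma}\label{lem:minors}
The minor of $N$ is nonzero after each of the following deletions.
\begin{enumerate}
\item A row $i$ and a column $j$ with $p_i<q_j$.
\item Rows $i,i'$ and columns $j,j^*$, where $p_{i'}<p_i$, $q_{j^*}$ is the first falling gap after $p_i$, and $q_j>q_{j^*}$.
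\item Distinct rows $i,i'$ whose ribbons cross $f$, distinct columns $j,j'$ whose ribbons cross $u$, the row starting at $u$, and the column ending at $f$. Here $f<u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_c=\#\{i:p_i\le c\}-\#\{j:q_j\le c\}$. Let $\Delta_c$ be the same difference, counted over the deleted rows and columns only. Suppose that $\Delta_c\le d_c$ for all $c$. Then for each $s$, the $s$-th remaining rising gap precedes the $s$-th remaining falling gap. This gives a nonzero term of the minor, which cannot cancel because the nonzero entries are distinct indeterminates.

It remains to check $\Delta_c\le d_c$, which is clear outside $[c_{\min},c_{\max}]$. In (1), $\Delta_c\le1$. In (2), $\Delta_c\le1$ except for $p_i\le c<q_{j^*}$, where $\Delta_c=2\le d_{p_i}\le d_c$. In (3), $\Delta_c=1$ for $f\le c<u$. For $c<f$, it counts those of $\theta_i,\theta_{i'}$ that meet diagonal $c$. For $c\ge u$, it counts those of $\theta_j,\theta_{j'}$ that meet diagonal $c$.
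\end{proof}

For $p_i<q_j$ write
\[
R_{ij}=\sum_{V\subseteq(p_i,q_j)}\nu_{ij}(V)\,X^V_{p_i,q_j},\qquad m_{ij}(S)=\sum_{V\supseteq S}\nu_{ij}(V).
\]
The number of ribbons in $R_{ij}$ is the size of the support of $\nu_{ij}$. By \eqref{eq:chain}, the monomial $X_{p_i,s_1}\cdots X_{s_r,q_j}$ has coefficient $(-1)^rm_{ij}(s_1,\dots,s_r)$ in $R_{ij}$.

\begin{lemma}\label{lem:moments}
After multiplying the rows and columns of $R$ by nonzero constants, the following hold. All gaps in the argument of $m_{ij}$ are assumed to lie in $(p_i,q_j)$.
\begin{enumerate}
\item $m_{ij}(\varnothing)=1$, and $m_{ii}(S)=[S\subseteq F_i]$.
\item $m_{ij}(u)$ and $m_{ij}(u,u')$ do not depend on $j$. Likewise $m_{ij}(f)$ and $m_{ij}(f,f')$ do not depend on $i$.
\item $m_{ij}(u,f)=m_{ij}(u)\,m_{ij}(f)$ if $u<f$.
\item If $f<u$, the ribbons $\theta_i,\theta_{i'}$ cross $f$, and the ribbons $\theta_j,\theta_{j'}$ cross $u$, then
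\[
m_{ij}(f,u)-m_{ij'}(f,u)-m_{i'j}(f,u)+m_{i'j'}(f,u)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Set to zero every $X_{p,q}$ in which $p$ or $q$ is level. This does not change $N$. Let $R^{(r)}$ be the part of $R$ of degree $r$ in the remaining indeterminates. Call $X_{p,q}$ \emph{principal} if $p$ is rising and $q$ is falling. Only principal variables occur in $N$.

\emph{Degree $k$.} We have $\det[m_{ij}(\varnothing)N_{ij}]=\pm\det N$. So $\prod_im_{i,\pi(i)}(\varnothing)$ has the same value $\pm1$ for all permutations $\pi$ with $p_i<q_{\pi(i)}$ for every $i$. By Lemma~\ref{lem:minors}(1), every $m_{ij}(\varnothing)$ is nonzero.

Let $i_0$ be the row that starts first, and let $i\ne i_0$. Lemma~\ref{lem:minors}(2) with $i'=i_0$ gives two such permutations that differ only by exchanging $j$ and $j^*$ in the rows $i$ and $i_0$. Hence
\[
m_{ij}(\varnothing)/m_{i_0j}(\varnothing)=m_{ij^*}(\varnothing)/m_{i_0j^*}(\varnothing),
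\]
which does not depend on $j$. We can therefore rescale so that all $m_{ij}(\varnothing)$ equal $1$. Then $R^{(1)}=N$, $\det R=\det N$ and $R_{ii}=X^{F_i}_{p_i,q_i}$. This proves (1).

\emph{Degree $k+1$.} We need the following fact, for $p_i<u$ and rational numbers $\xi_j$:
\begin{equation}\label{eq:rigid}
\text{if }\sum_{j:\,q_j>u}\xi_jX_{u,q_j}K_{ij}=0,\text{ then all the }\xi_j\text{ are equal.}
\end{equation}
Indeed, the sum is the determinant of $N$ with row $i$ replaced by $(\xi_jX_{u,q_j})_j$. Let $q_{j^*}$ be the first falling gap after $u$. For $j\neq j^*$, the coefficient of $X_{u,q_j}X_{u,q_{j^*}}$ is $\pm(\xi_j-\xi_{j^*})$ times a minor of the kind in Lemma~\ref{lem:minors}(2). This proves \eqref{eq:rigid}. Reversing the order of the gaps and transposing gives the analogous fact for columns.

The part of $\det R=\det N$ of degree $k+1$ reads $\sum_{i,j}K_{ij}R^{(2)}_{ij}=0$. Take the coefficient of the nonprincipal variable $X_{p_i,u}$. By \eqref{eq:rigid}, $m_{ij}(u)$ is a number $\alpha_i(u)$ independent of $j$. Symmetrically, $m_{ij}(f)$ is a number $\beta_j(f)$ independent of $i$. Thus $R^{(2)}=\Lambda N+N\Upsilon$, where
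\[
\Lambda_{ii'}=-\alpha_i(p_{i'})X_{p_i,p_{i'}}\quad(p_i<p_{i'}),\qquad
\Upsilon_{j'j}=-\beta_j(q_{j'})X_{q_{j'},q_j}\quad(q_{j'}<q_j),
\]
and the other entries of $\Lambda$ and $\Upsilon$ are zero.

\emph{Degree $k+2$.} The matrix $(1+\Lambda)^{-1}R\,(1+\Upsilon)^{-1}$ has determinant $\det N$. Its parts of degrees $1$, $2$ and $3$ are $N$, $0$ and $R^{(3)}-\Lambda N\Upsilon$. Hence
\[
\sum_{i,j}K_{ij}\,(R^{(3)}-\Lambda N\Upsilon)_{ij}=0.
\]
The $(i,j)$ entry here is a combination of the monomials $X_{p_i,g}X_{g,g'}X_{g',q_j}$. For $(g,g')$ of the forms $(u,u')$, $(f,f')$, $(u,f)$ and $(f,u)$, the nonprincipal factors of this monomial are, respectively,
\[
X_{p_i,u}X_{u,u'},\qquad X_{f,f'}X_{f',q_j},\qquad X_{p_i,u}X_{f,q_j},\qquad X_{f,u}.
\]
These monomials are distinct and determine the indices shown, so we may take the coefficient of each. The term $\Lambda N\Upsilon$ contributes only to the third kind.

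The first two kinds give the rest of (2), by \eqref{eq:rigid} and its analogue for columns. The third gives $(m_{ij}(u,f)-\alpha_i(u)\beta_j(f))X_{u,f}K_{ij}=0$, which proves (3). The fourth gives
\[
\sum_{p_i<f,\ q_j>u}m_{ij}(f,u)\,X_{p_i,f}X_{u,q_j}K_{ij}=0.
\]
For $i\ne i'$ and $j\ne j'$, take the coefficient of $X_{p_i,f}X_{p_{i'},f}X_{u,q_j}X_{u,q_{j'}}$. Four summands contribute, and exchanging $i$ with $i'$ or $j$ with $j'$ changes the sign. So the coefficient is, up to sign, the left side of (4) times the minor in Lemma~\ref{lem:minors}(3). This proves (4), which is trivial if $i=i'$ or $j=j'$.
\end{proof}

Fix an interval $W$ of gaps, and call a ribbon of $\Theta$ \emph{long} if it crosses every gap in $W$. For long $\theta_i,\theta_j$ and nonlevel $g,g'\in W$, possibly equal, put
\[
\kappa_{ij}(g,g')=m_{ij}(\{g,g'\})-m_{ij}(g)\,m_{ij}(g').
\]
This is a covariance for the signed measure $\nu_{ij}$. By Lemma~\ref{lem:moments}(1), $\kappa_{ii}=0$.

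\begin{lemma}\label{lem:cov}
Let all ribbons below be long, and let all gaps lie in $W$.
\begin{enumerate}
\item Suppose that $f<u$, that $\theta_i,\theta_{i'}$ differ at $u$, and that $\theta_j,\theta_{j'}$ differ at $f$. Then at least one of $\kappa_{ij},\kappa_{ij'},\kappa_{i'j},\kappa_{i'j'}$ is nonzero at $(f,u)$.
\item Suppose that $f_1<u_1<\dots<f_r<u_r$ and $\kappa_{ij}(f_s,u_s)\ne0$ for all $s$. Then $R_{ij}$ contains at least $2r+1$ ribbons.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}(1) and (2), $m_{ij}(u)=[u\in F_i]$ and $m_{ij}(f)=[f\in F_j]$. By Lemma~\ref{lem:moments}(4), the alternating sum of the four numbers in (1) is therefore
\[
-\bigl([u\in F_i]-[u\in F_{i'}]\bigr)\bigl([f\in F_j]-[f\in F_{j'}]\bigr)=\pm1.
\]
This proves (1).

Lemma~\ref{lem:moments} also gives $\kappa_{ij}(u,u')=\kappa_{ii}(u,u')=0$ and $\kappa_{ij}(f,f')=\kappa_{jj}(f,f')=0$, and $\kappa_{ij}(f,u)=0$ for $u<f$. For (2), consider the column vectors
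\[
\chi_V=\bigl(1,[f_1\in V],\dots,[f_r\in V],[u_1\in V],\dots,[u_r\in V]\bigr)^T
\]
and the matrix $G=\sum_V\nu_{ij}(V)\,\chi_V\chi_V^T$. Its rank is at most the number of ribbons in $R_{ij}$. Its top left entry is $1$, and the Schur complement of that entry is
\[
\begin{pmatrix}0&Z\\ Z^T&0\end{pmatrix},\qquad Z=\bigl[\kappa_{ij}(f_s,u_{s'})\bigr]_{1\le s,s'\le r}.
\]
The matrix $Z$ is upper triangular with nonzero diagonal. So $G$ has rank $2r+1$.
\end{proof}

\subsection{Sharpness and pinches}\label{ss:lower}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}]
Suppose that $\theta_i,\theta_j$ differ at $f$ and at $u>f$, and take $W=[f,u]$. Apply Lemma~\ref{lem:cov}(1) with both pairs of ribbons equal to $\{\theta_i,\theta_j\}$. Since $\kappa_{ii}=\kappa_{jj}=0$, one of $\kappa_{ij}(f,u)$ and $\kappa_{ji}(f,u)$ is nonzero. By Lemma~\ref{lem:cov}(2), $L(\Theta)\ge3$.

Now suppose that there is no pinch. At each inner rising gap, let $\phi$ follow the crossing ribbon that starts first. At each inner falling gap, let it follow the crossing ribbon that ends last. Take $B_j=C_j$. Since $\Theta$ is minimal, all $\varepsilon_{ij}$ and $\varepsilon'_{ij}$ vanish. We claim that
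\begin{equation}\label{eq:nopinch}
\text{there are no }i,j,\ f\in C_j\text{ and }u\in A_i\text{ with }p_i<f<u<q_j.
\end{equation}
Otherwise $\theta_i$ crosses both $f$ and $u$. So does the ribbon $\theta_{i'}$ that $\phi$ follows at $u$, because it starts earlier, and these two differ at $u$. In the same way, two ribbons crossing both gaps differ at $f$. As there is no pinch, $\theta_i$ and $\theta_{i'}$ agree at $f$. Hence some ribbon crossing both gaps differs from both of them at $f$. It also differs from one of them at $u$, which gives a pinch. This proves \eqref{eq:nopinch}.

For $p_i<q_j$, let $c$ be the largest element of $A_i\cap(p_i,q_j)$, or $c=p_i$ if this set is empty. Apply \eqref{eq:nopinch} to $(i,j)$ and to $(i,i)$. It shows that the gaps of type $0$ in $(p_i,c]$ lie in neither $C_j$ nor $C_i$, so they are neutral. The gaps of type $1$ in $(c,q_j)$ are neutral as well. Resetting their values gives $M_{ij}=\omega^{ij}_c$, a single ribbon function up to sign.
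\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Both parts are trivial for $v=0$, so assume $v\ge1$. At a rising or falling gap, any cell of the longer diagonal can be left as the only unmatched cell. The links then join the remaining cells of the two diagonals in order, and links on opposite sides of the unmatched cell have different directions.

(1) Let $[f_s,u_s-1]$, for $1\le s\le v=v(D)$, be the valleys of one thick interval in increasing order, and let $W=[f_1,u_v]$. The snake of each nonlevel gap in $W$ has at least five cells. Choose a minimal decomposition that leaves the third cell of each of these snakes unmatched.

At every gap in $W$, the first two cells of the snake are then linked, and so are the last two. So the first cells of the diagonals $f_1-1,\dots,u_v$ lie in one ribbon $\theta_i$, and the last cells lie in another ribbon $\theta_j$. These two differ at every nonlevel gap in $W$.

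As in the preceding proof, for each $s$ one of $\kappa_{ij}(f_s,u_s)$ and $\kappa_{ji}(f_s,u_s)$ is nonzero. One of these alternatives occurs at least $\lceil v/2\rceil$ times, and Lemma~\ref{lem:cov}(2) applies.

(2) Let $n=v\binom{v+1}{2}+1$. Writing $\mathrm R$ for rising and $\mathrm F$ for falling, let $D$ be the shape whose sequence of gaps is
\[
\mathrm R^n\,(\mathrm R^{n-1}\mathrm F^{n-1})^{v+1}\,\mathrm F^n.
\]
Its upper boundary goes up at each $\mathrm R$ and right at each $\mathrm F$, and its lower boundary does the opposite. Since $n\ge2$, we have $v(D)=v$. Let $W$ consist of all gaps but the first $n$ and the last $n$.

Choose a minimal decomposition with $n$ long ribbons as follows. In each run $\mathrm R^{n-1}$, one new ribbon starts between each two neighbouring long ribbons. These new ribbons end in the following run $\mathrm F^{n-1}$. Then any two long ribbons differ at some gap of each of these runs. For $1\le s\le v$, let $\mathcal F_s$ be the $s$-th run $\mathrm F^{n-1}$, and let $\mathcal U_s$ be the run $\mathrm R^{n-1}$ that follows it.

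Suppose that some ribbon matrix has at most $2v$ ribbons in each entry. By Lemma~\ref{lem:cov}(2), each ordered pair $(i,j)$ of long ribbons can be given a colour $s\in\{1,\dots,v\}$ such that $\kappa_{ij}$ vanishes on $\mathcal F_s\times\mathcal U_s$.

Fix $v+1$ of the $n$ columns of this coloured array. In each row, two of these columns have the same colour. Since $n>v\binom{v+1}{2}$, two rows $i\ne i'$ give the same pair of columns $j\ne j'$ and the same colour $s$. Choose $u\in\mathcal U_s$ at which $\theta_i,\theta_{i'}$ differ, and $f\in\mathcal F_s$ at which $\theta_j,\theta_{j'}$ differ. This contradicts Lemma~\ref{lem:cov}(1). Hence $L(\Theta)\ge2v+1$, and Theorem~\ref{thm:main} gives equality.
\end{proof}

Corollary~\ref{cor:shapes} follows from Theorems~\ref{thm:main} and~\ref{thm:sharp}(1).

\section{Some special decompositions}\label{sec:special}
In the examples, $\rb{n_1n_2\cdots}$ stands for the function of the ribbon with row lengths $n_1,n_2,\dots$ from bottom to top. In row $i$ of a matrix its contents begin at $p_i$. The cells of $\theta_i$ are labelled $i$.
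\ytableausetup{boxsize=1.2em,centertableaux}

\subsection{Giambelli-type formulas}
Let $\Theta$ be a minimal decomposition of a straight shape $\lambda$. Rising gaps satisfy $g\le0$ and falling gaps satisfy $g\ge1$, so every ribbon meets the main diagonal. Let $\theta_i\#\theta_j$ be the ribbon that agrees with $\theta_i$ on contents at most $0$ and with $\theta_j$ on contents at least $0$.

\begin{corollary}\label{cor:giambelli}
For every minimal decomposition of a straight shape, $\sS_\lambda=\det[\sS_{\theta_i\#\theta_j}]$.
\end{corollary}

\begin{proof}
Take $\tau_g=[g\le0]$ and $B_j=C_j$. Then $M_{ij}=\omega_0^{ij}=(-1)^{|A_i|+|C_j|}\sS_{\theta_i\#\theta_j}$. So the entries in \eqref{eq:main} carry the signs $(-1)^{|C_i|+|C_j|}$, which cancel in the determinant.
\end{proof}

If the Durfee square has side $r$, there are $(r!)^2$ minimal decompositions \cite[\S4]{stanley}. Only $4^{r-1}$ of them are outer.

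\begin{example}
Neither of the following decompositions is outer. Corollary~\ref{cor:giambelli} gives
\[
\begin{ytableau}1&1&1\\1&3&2\\1&2&2\end{ytableau}\qquad
\sS_{333}=\det\begin{pmatrix}\rb{113}&\rb{1111}&\rb{111}\\ \rb4&\rb{21}&\rb2\\ \rb3&\rb{11}&\rb1\end{pmatrix}.
\]
The second is not minimal. Let $\phi$ be the hook, and take $\delta(0)=(1,1)$ and $B_j=C_j$. Theorem~\ref{thm:main} gives
\[
\begin{ytableau}4&4&5\\1&3&5\\1&2&2\end{ytableau}\qquad
\sS_{333}=\det\begin{pmatrix}
\rb{11}&\rb{111}&\rb{111}&\rb{112}&-\rb{1121}\\
-\rb1&\rb2&\rb2&\rb3&-\rb{31}\\
1&\rb1&\rb1&\rb2&-\rb{21}\\
0&\rb1&\rb1&\rb2&-\rb{21}\\
0&-1&0&-\rb1&\rb{11}
\end{pmatrix}.
\]
\end{example}

\subsection{A decomposition with a pinch}
The shape $4443/1$ has diagonal lengths $1,2,3,2,3,2,1$, so $v=1$. In the minimal decomposition
\[
\begin{ytableau}\none&1&1&1\\1&1&4&2\\1&3&2&2\\1&2&2\end{ytableau}
\]
the ribbons $\theta_1,\theta_2$ differ at the falling gap $0$ and at the rising gap $1$. With $\phi$ following $\theta_1$, Theorem~\ref{thm:main} gives
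\[
\sS_{4443/1}=\det\begin{pmatrix}
\rb{1123}&\rb{111111}&\rb{111}&\rb{1121}\\
-\rb{33}-\rb{213}-\rb{24}&\rb{221}&-\rb2&-\rb{31}-\rb{211}-\rb{22}\\
\rb{23}&\rb{1111}&\rb1&\rb{21}\\
\rb3&-\rb{11}&0&\rb1
\end{pmatrix}.
\]
By Theorem~\ref{thm:pinch}, every ribbon matrix for this decomposition has an entry with at least three ribbons.

\section{Formulas for dual refined canonical stable Grothendieck polynomials}\label{sec:g}
Take the column flags $a_j=2-j$ and $b_j=\lambda'_j+m-1$, and substitute
\[
(y_t,z_t)=\begin{cases}(-\alpha_{1-t},\ \beta_{1-t})&\text{if }t\le0,\\ (x_t,\ 0)&\text{if }1\le t\le m,\\ (\beta_{t-m},\ -\alpha_{t-m})&\text{if }t>m.\end{cases}
\]
By \cite[Prop.~3.5]{ay25}, this sends $\sS_{\lambda/\mu}^{\mathbf a,\mathbf b}(\mathbf y/\mathbf z)$ to the dual refined canonical stable Grothendieck polynomial $g_{\lambda/\mu}(\mathbf x_m;\boldsymbol\alpha,\boldsymbol\beta)$. The image of $\sS_\rho^{\mathbf a^\rho,\mathbf b^\rho}(\mathbf y/\mathbf z)$ is by definition the flagged dual Grothendieck enumerator $\mathsf g_\rho^{\mathbf a^\rho,\mathbf b^\rho}$. Proposition~\ref{prop:flags} and Theorem~\ref{thm:main} give the following.

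\begin{corollary}
For every ribbon decomposition of a connected shape $\lambda/\mu$, the polynomial $g_{\lambda/\mu}(\mathbf x_m;\boldsymbol\alpha,\boldsymbol\beta)$ equals the determinant \eqref{eq:main} with each $\sS_\rho$ replaced by $\mathsf g_\rho^{\mathbf a^\rho,\mathbf b^\rho}$. If $v(\lambda/\mu)=0$, in particular if $\mu=\varnothing$, then for a standard frame each entry is $0$, $\pm1$ or a single enumerator up to sign.
\end{corollary}

\section{Concluding remarks and some open questions}\label{sec:concl}

\subsection{Decompositions that are not minimal}
Corollary~\ref{cor:shapes} classifies shapes, and Theorem~\ref{thm:pinch} classifies minimal decompositions. For a decomposition that is not minimal, of a shape with $v(D)\ge1$, we have the bound $L(\Theta)\le2v(D)+1$ but no criterion for $L(\Theta)=1$.

\subsection{Special weights}
Theorem~\ref{thm:main} holds for all weights, whereas the lower bounds use the generic flags of Lemma~\ref{lem:indep}. They do not exclude shorter formulas valid only for special weights, such as those of column flags or of ordinary Schur functions. Are there such formulas for the decomposition of $4443/1$ above?

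\subsection{Stable Grothendieck polynomials}
Our results do not cover the stable Grothendieck polynomials treated in \cite{ay26}, whose determinants involve negative ribbons and an extra factor. We do not know whether those formulas extend to all decompositions.

\end{document}
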